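\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{roadmap}[theorem]{Roadmap}
\newtheorem{example}[theorem]{Example}

\newcommand{\RRR}{\mathcal{R}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Ore problem for inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subsemigroup $S$ of an inverse semigroup $Q$ is a \emph{left I-order} in $Q$ if $Q=S^{-1}S$. It is \emph{straight} if numerator and denominator can always be chosen to be $\RRR$-related. When $Q$ is a group, the theorem of Ore and Dubreil recognises such semigroups $S$ by two elementary conditions. We show that a variety of inverse semigroups admits a theorem of this kind if and only if it consists of Clifford semigroups. For every other variety, recognising left I-orders is NP-hard for finite semigroups and complete analytic for countable ones. This remains so for straight left I-orders and for straight two-sided I-orders. In particular, it is NP-complete to decide whether a finite semigroup has a semigroup of left I-quotients. The same bounds hold for proper inverse semigroups. We also answer a question of Gould and Schneider: left I-orders in proper inverse semigroups with maximal group image $G$ are all straight if and only if $G$ is finite.
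\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The model for every theory of quotients of semigroups is the theorem of Ore \cite{ore} and Dubreil \cite{dubreil}. It says that a semigroup $S$ embeds in a group $G$ with $G=S^{-1}S$ exactly when $S$ is cancellative and \emph{right reversible}, that is, $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$. The value of this theorem is that its conditions are intrinsic. They mention only the multiplication of $S$, and once they are checked, $G$ can be written down.

In 1953 Clifford \cite{clifford} found a similar construction of bisimple inverse monoids from right cancellative monoids. Fountain and Petrich \cite{fp} later introduced quotients formed with inverses taken in subgroups. In that setting Gould described the left orders in Clifford semigroups \cite{gould86}, and then the straight left orders in general \cite{gould03}. The notion that concerns us uses the inversion of an inverse semigroup, and is due to Ghroda and Gould \cite{gg}.

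\begin{definition}
A subsemigroup $S$ of an inverse semigroup $Q$ is a \emph{left I-order} in $Q$, and $Q$ is a \emph{semigroup of left I-quotients} of $S$, if $Q=\{a^{-1}b: a,b\in S\}$. The order is \emph{straight} if $Q=\{a^{-1}b : a,b\in S,\ a\,\RRR^Q\,b\}$. Right I-orders are defined dually. A \emph{straight I-order} in $Q$ is a subsemigroup that is both a straight left and a straight right I-order in $Q$.
\end{definition}

For a class $\KK$ of inverse semigroups, let $\OOO(\KK)$ be the class of semigroups that are left I-orders in members of $\KK$. By the \emph{Ore problem} for $\KK$ we mean the problem of describing $\OOO(\KK)$ intrinsically. It has been solved for some special classes, such as primitive inverse semigroups \cite{ghroda}. The most general result is that of Gould and Schneider \cite[Theorem 3.7]{gs}, \cite{schneider}: a semigroup is a straight left I-order if and only if it carries two binary relations satisfying a finite list of axioms. These relations become the restrictions of $\RRR^Q$ and $\leq_{\LLL^Q}$. They have to be supplied along with $S$, although for ample semigroups embedded as bi-unary subsemigroups they can be eliminated \cite[Section 4.2]{gs}. One would like to eliminate them in general.

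Our aim is to settle the Ore problem for every variety of inverse semigroups. Finite semigroups are given by their multiplication tables. Countably infinite semigroups are regarded as points of the Polish space of associative operations on $\NN$.

\begin{theorem}\label{thm:variety}
Let $\VV$ be a variety of inverse semigroups.
\begin{enumerate}[(i)]
\item Suppose that $\VV$ consists of Clifford semigroups. Then every left I-order in a member of $\VV$ is straight, $\OOO(\VV)$ is axiomatised by first-order sentences, and the finite members of $\OOO(\VV)$ are the finite members of $\VV$.
\item Suppose that it does not. Then:
\begin{enumerate}[(a)]
\item some member of $\VV$ contains a left I-order that is not straight;
\item membership of finite semigroups in $\OOO(\VV)$ is NP-hard, and is NP-complete if $\VV$ is finitely based;
\item the countably infinite members of $\OOO(\VV)$ form a complete analytic set.
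\end{enumerate}
Statements (b) and (c) also hold for straight left I-orders and for straight I-orders in members of $\VV$.
\end{enumerate}
\end{theorem}

Part (i) is derived from Gould's theorem \cite{gould86}; the main content is part (ii). Take $\VV$ to be the variety of all inverse semigroups. Then (b) says that, unless $\mathrm{P}=\mathrm{NP}$, no criterion for being a left I-order can be tested in polynomial time. Statement (c) needs no such hypothesis. It shows that neither left I-orders nor straight left I-orders can be described by first-order axioms, by a sentence of $L_{\omega_1\omega}$, or by a universal second-order sentence. Thus the existential quantification over relations in the theorem of Gould and Schneider cannot be removed. Nor is there an effective construction of fractions (Corollary~\ref{cor:hyp}).

Gould and Schneider also show that a left I-order in a finite inverse semigroup is straight, and present an example, due to Kambites, of a non-straight left I-order in an infinite symmetric inverse monoid. Their paper closes by asking whether left I-orders in \emph{proper} inverse semigroups must be straight. Our second theorem answers this question and settles the corresponding Ore problem.

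\begin{theorem}\label{thm:proper}
\leavevmode
\begin{enumerate}[(i)]
\item Let $G$ be a group. Every left I-order in every proper inverse semigroup with maximal group image $G$ is straight if and only if $G$ is finite.
\item Some left I-order in a proper inverse monoid is not a straight left I-order in any inverse semigroup.
\item Being a left I-order in a proper inverse semigroup is NP-complete for finite semigroups and complete analytic for countably infinite ones. The same holds for straight left I-orders and for straight I-orders.
\end{enumerate}
\end{theorem}

Clifford varieties form a dividing line for other questions too; see the work of Fleischer, Stober, Thumm and Wei\ss\ on membership and conjugacy \cite{fstw}. Encoding constraint problems in semigroups close to Brandt semigroups is also a known method, used by Jackson \cite{jackson} for variety membership. In another direction, Gould and Kambites \cite{gk} proved that bi-unary embeddability of finite ample semigroups in inverse semigroups is undecidable. The difficulty found here is not one of embeddability. Every semigroup we construct comes embedded in an inverse semigroup, and what is hard to decide is whether some embedding makes it an order.

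Section~\ref{sec:obs} deals with straightness. Section~\ref{sec:general} contains the main construction, which turns a hypergraph into a semigroup whose semigroups of left I-quotients are forced to colour the hypergraph. Section~\ref{sec:ore} applies this to the Ore problem.

We use the basic theory of inverse semigroups as in \cite{howie,petrich}, and basic descriptive set theory as in \cite{kechris}. The natural partial order is written $\leq$ and the least group congruence $\sigma$. An inverse semigroup is \emph{proper} if every element above an idempotent is idempotent; equivalently, $\sigma$ is trivial on each $\LLL$-class and each $\RRR$-class.

\section{Observations on left I-orders: ideals and straightness}\label{sec:obs}

We need two facts from \cite{gs}. The first is Lemma 2.1 there, and the second is part of Condition (M1) of Theorem 3.7.

\begin{lemma}\label{lem:gs}
A left I-order in $Q$ is straight if and only if it meets every $\LLL$-class of $Q$. A straight left I-order is right reversible.
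\end{lemma}

The next lemma lets us pass to and from Rees quotients. Its dual holds for right I-orders.

\begin{lemma}\label{lem:ideal}
Let $S$ be a subsemigroup of an inverse semigroup $Q$.
\begin{enumerate}[(i)]
\item If $Z\subseteq S$ is an ideal of $Q$, then $S$ is a (straight) left I-order in $Q$ if and only if $S/Z$ is a (straight) left I-order in $Q/Z$.
\item If $S$ is a left I-order in $Q$, then any ideal $Z$ of $S$ that is a group is an ideal of $Q$. In particular, a zero of $S$ is a zero of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both properties pass to morphic images. Conversely, each $z\in Z$ equals $(zz^{-1})^{-1}z$, where $zz^{-1}\in Z$ is $\RRR$-related to $z$. For $q\notin Z$, an equation $q=a^{-1}b$ in $Q/Z$ already holds in $Q$, and so does an accompanying equation $aa^{-1}=bb^{-1}$.

(ii) Let $a\in S$ and $g\in Z$, so that $g^{-1}\in Z$. Then $a^{-1}g=(g^{-1}a)^{-1}$ and $ga^{-1}=(ag^{-1})^{-1}$ lie in $Z$. Since $Q=S^{-1}S$, the result follows.
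\end{proof}

For a semilattice $Y$ and a non-empty set $I$, let $B(Y,I)=(I\times Y\times I)\cup\{0\}$, where
\[
(i,y,j)(j,z,k)=(i,yz,k)
\]
and all other products are $0$. This is an inverse semigroup, with $(i,y,j)^{-1}=(j,y,i)$. When $|Y|=1$ and $|I|=2$ it is the five-element Brandt semigroup $B_2$.

If $I$ is a subset of a group $G$, then $B(Y,I)$ has the standard proper cover
\[
B_G(Y,I)=\{((i,y,j),i^{-1}j): i,j\in I,\ y\in Y\}\cup(\{0\}\times G),
\]
an inverse subsemigroup of $B(Y,I)\times G$. It is proper because every element with second coordinate $1$ is idempotent. The group $\{0\}\times G$ is an ideal, so the maximal group image is $G$. The Rees quotient by this ideal is $B(Y,I)$.

It is well known that every non-Clifford variety contains $B_2$ (see \cite{petrich}). We need the following form of this fact.

\begin{lemma}\label{lem:brandt}
Let $\KK$ be a class of inverse semigroups closed under isomorphic copies, inverse subsemigroups and direct products. If some member of $\KK$ is not Clifford, then every $B(Y,I)$ is isomorphic to a Rees quotient of a member of $\KK$.
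\end{lemma}

\begin{proof}
Choose $x$ in a member of $\KK$ with $xx^{-1}\neq x^{-1}x$, and put $y=(x,x^{-1})$. The idempotents $e=yy^{-1}$ and $f=y^{-1}y$ are incomparable. Let $T\in\KK$ be the inverse semigroup generated by $y$, and let $Z$ be its ideal generated by $y^2$. Then $Z$ consists of the values of those words in $y,y^{-1}$ that have two equal adjacent letters. Every other word has value $y$, $y^{-1}$, $e$ or $f$.

Suppose that $e\in Z$. Then $e$ is the value of a word beginning with $za$, where $a\in\{y,y^{-1}\}$ and $z$ is an alternating word ending in $a$. We have
\[
e\leq (za)(za)^{-1}\leq zz^{-1}\in\{e,f\}.
\]
Since $e\not\leq f$, both inequalities are equalities. Hence $a^{-1}a=z^{-1}z\leq aa^{-1}$, contradicting the incomparability of $e$ and $f$. As $y,y^{-1},e,f$ are $\mathcal{D}$-related, none lies in $Z$, and $T/Z\cong B_2$.

Every semilattice embeds in a power of $\{e,ef\}$, so $T^\Lambda\times Y\in\KK$ for any non-empty set $\Lambda$. The elements with some $T$-coordinate in $Z$ form an ideal, and the Rees quotient is $B(Y,\{1,2\}^\Lambda)$. For large $\Lambda$ this contains a copy of $B(Y,I)$, whose preimage is the required member of $\KK$.
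\end{proof}

We now give two related left I-orders that are not straight.

\begin{example}\label{ex:nonstraight}
Let $Y$ be the semilattice, under intersection, of those subsets of $\{0,1\}^{\ZZ}$ that depend on finitely many coordinates. Write $[x_i=\varepsilon]$ for the set of sequences with $i$th term $\varepsilon$. For integers $i<j$, let $D_{ij}$ consist of the members of $Y$ that contain a set of the form
\[
[x_i=\varepsilon_i]\cap[x_{i+1}=\varepsilon_{i+1}]\cap\dots\cap[x_{j-1}=\varepsilon_{j-1}].
\]
Let $\ZZ$ act on $Y$ by shifting coordinates, so that $n[x_i=\varepsilon]=[x_{i+n}=\varepsilon]$. Let $Y\rtimes\ZZ$ be the proper inverse monoid with product $(A,m)(B,n)=(A\cap mB,m+n)$. Then:
\begin{enumerate}[(i)]
\item $S_1=\{(i,A,j): i<j,\ A\in D_{ij}\}\cup\{0\}$ is a left I-order in $B(Y,\ZZ)$ that is not straight;
\item $S_2=\{(A,n): n>0,\ A\in D_{0n}\}$ is a left I-order in $Y\rtimes\ZZ$ that is not right reversible.
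\end{enumerate}
\end{example}

\begin{proof}
Clearly $\emptyset\notin D_{ij}$. If $A\in D_{ij}$ and $B\in D_{jk}$ then $A\cap B\in D_{ik}$, and also $nD_{ij}=D_{i+n,j+n}$. So $S_1$ and $S_2$ are subsemigroups. For $A\in Y$ and $i\in\ZZ$ we have
\begin{equation}\label{eq:split}
A=A_0\cap A_1,\quad\text{where } A_\varepsilon=A\cup[x_i=\varepsilon]\in D_{ij}\text{ for all } j>i.
\end{equation}

(i) Given $(j,A,k)$, choose $i<j,k$. By \eqref{eq:split},
\[
(j,A,k)=(i,A_0,j)^{-1}(i,A_1,k)\in S_1^{-1}S_1,
\]
and also $0=0^{-1}0$. The $\LLL$-class of $(0,\emptyset,0)$ misses $S_1$, so $S_1$ is not straight.

(ii) Given $(B,k)$, choose $m>0$ with $m+k>0$. Applying \eqref{eq:split} to $A=mB$ and $i=0$ gives $(B,k)=(A_0,m)^{-1}(A_1,m+k)\in S_2^{-1}S_2$. Now put $s_\varepsilon=([x_0=\varepsilon],1)\in S_2$. Suppose that $(A,m)s_0=(B,n)s_1$ with $(A,m),(B,n)\in S_2$. Then $m=n$, and the first coordinate of this element of $S_2$ is contained in $[x_m=0]\cap[x_m=1]=\emptyset$. This is impossible.
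\end{proof}

\begin{theorem}\label{thm:straight}
Let $\KK$ be a class of inverse semigroups closed under isomorphic copies, inverse subsemigroups and direct products. Every left I-order in every member of $\KK$ is straight if and only if $\KK$ consists of Clifford semigroups.
\end{theorem}

\begin{proof}
In a Clifford semigroup $a^{-1}b\,\LLL\,ab$, so left I-orders are straight by Lemma~\ref{lem:gs}. If $\KK$ has a non-Clifford member, then by Lemma~\ref{lem:brandt} some $Q\in\KK$ has $B(Y,\ZZ)$ as a Rees quotient, with $Y$ as in Example~\ref{ex:nonstraight}. By Lemma~\ref{lem:ideal}(i), the preimage of $S_1$ is a left I-order in $Q$ that is not straight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}(i) and (ii)]
Part (ii) follows from Example~\ref{ex:nonstraight}(ii) and Lemma~\ref{lem:gs}. For (i), suppose first that $G$ is infinite. Take a countably infinite subset $I$ of $G$ and identify it, as a set, with $\ZZ$. The preimage of $S_1$ in $B_G(Y,I)$ is then a left I-order that is not straight.

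Now let $S$ be a left I-order in a proper inverse semigroup $Q$ with $Q/\sigma$ finite. All $\LLL$-classes and $\RRR$-classes of $Q$ are finite, and hence so are all $\mathcal{D}$-classes. Fix $e\in E(Q)$; we must show that $S$ meets $L_e$. For idempotents $f,g$ in the $\mathcal{D}$-class of $e$, write $f\preceq g$ if there is $s\in S^1$ with
\[
g\leq s^{-1}s\quad\text{and}\quad f=sgs^{-1}.
\]
In this situation $g=s^{-1}fs$, from which it follows that $\preceq$ is a preorder. By finiteness we can choose $f\preceq e$ such that $g\preceq f$ implies $f\preceq g$.

We claim that $f\in S$. Write $f=a^{-1}b=b^{-1}a$ with $a,b\in S$. Then $a\,\sigma\,b$ and $f\leq a^{-1}a,\,b^{-1}b$. Note that
\begin{equation}\label{eq:agree}
ah=bh\quad\text{for every idempotent } h\leq a^{-1}a,\ b^{-1}b,
\end{equation}
because $ah$ and $bh$ are $\sigma$-related and both lie in $L_h$. Put $q=af=bf$ and $g=qq^{-1}=afa^{-1}$. Then $g\preceq f$, so there is $u\in S^1$ with $g\leq u^{-1}u$ and $f=ugu^{-1}$. It follows that $uq$ lies in the finite group $H_f$, so $(uq)^n=f$ for some $n\geq1$.

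The elements $(ua)^n$ and $(ub)^n$ of $S$ lie above $f$, and are therefore idempotent. Their product $h\in S$ satisfies $f\leq h\leq a^{-1}a,\,b^{-1}b$. By \eqref{eq:agree},
\[
f=fh=a^{-1}bh=a^{-1}ah=h,
\]
which proves the claim. Finally, take $s\in S^1$ witnessing $f\preceq e$. Then $fs\in S$ and $(fs)^{-1}fs=s^{-1}fs=e$.
\end{proof}

\section{The general case}\label{sec:general}

A \emph{hypergraph} $H$ consists of a non-empty set $V$ of vertices and a family of subsets of $V$, called edges. Throughout this section we assume the following.
\begin{itemize}
\item[(H1)] Every edge has at least two vertices, and every vertex lies in an edge.
\item[(H2)] Distinct edges have finite intersection, and neither contains the other.
\end{itemize}

Let $C=\{+,-\}$. A \emph{colouring} of $X\subseteq V$ is a map $X\to C$, which we identify with its graph in $V\times C$. It is \emph{tame} if one of its two colour classes is finite. A colouring of $V$ is a \emph{solution} of $H$ if it is non-constant on every edge. It is a \emph{tame solution} if, in addition, its restriction to each edge is tame.

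A \emph{face} is a finite or cofinite subset of an edge. A finite or cofinite subset of a face is a face. By (H2), the intersection of two faces is a face, and no edge is properly contained in a face.

Let $P$ consist of all faces that are not edges, together with \emph{two} copies of each edge. The two copies of an edge are called \emph{twins}. Write $|p|$ for the face underlying $p\in P$, and order $P$ by
\[
p\leq q\quad\text{if and only if}\quad p=q\ \text{ or }\ |p|\subsetneq|q|.
\]
Twins are maximal in $P$. The least element is the empty face, denoted by $o$. We identify a vertex $v$ with $\{v\}\in P$.

\begin{lemma}\label{lem:poset}
Let $p,q\in P$.
\begin{enumerate}[(i)]
\item If $X\subseteq|p|$ is a face that is not an edge, then $X\leq p$.
\item If $p$ and $q$ are not twins, then there is $w\leq p,q$ with $|w|=|p|\cap|q|$.
\item If $p$ and $q$ are twins and $w\leq p,q$, then $|w|\subsetneq|p|$.
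\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) are immediate from the definition. For (ii), if $|p|\cap|q|$ is not an edge, apply (i). If it is an edge, then it equals both $|p|$ and $|q|$, so $p=q$.
\end{proof}

Let $P'=\{p':p\in P\}$ be a copy of $P$, and let $I$ be the disjoint union of $P$, $C$ and $P'$. Let $M$ be the semilattice of subsets of $V\times C$ under intersection.

\begin{definition}\label{def:SH}
The subset $S(H)$ of $B(M,I)$ consists of $0$ and the elements
\begin{align*}
x_{p,q}&=(p,\,|p|\times C,\,q), & x'_{p,q}&=(q',\,|p|\times C,\,p') &&(p\leq q \text{ in }P),\\
t_{p,c}&=(p,\,|p|\times\{c\},\,c), & t'_{p,c}&=(c,\,|p|\times\{c\},\,p') &&(p\in P,\ c\in C),
\end{align*}
together with all $(p,\tau,q')$, where $p,q\in P$ and $\tau$ is a tame colouring of $|p|\cap|q|$. If $p$ and $q$ are twins, then $\tau$ is required to be constant.
\end{definition}

\begin{lemma}
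The set $S(H)$ is a subsemigroup of $B(M,I)$.
\end{lemma}

\begin{proof}
The non-zero products are
\[
x_{p,q}x_{q,u}=x_{p,u},\qquad x_{p,q}t_{q,c}=t_{p,c},\qquad
x_{p,q}(q,\tau,u')=(p,\tau|_{|p|\cap|u|},u'),
\]
the three mirror images of these, and
\[
t_{p,c}t'_{q,c}=(p,(|p|\cap|q|)\times\{c\},q').
\]
Restrictions of tame colourings are tame, and constant colourings are tame. If $p$ and $u$ are twins in the third product, then $p$ is maximal. Hence $q=p$, and $\tau$ is constant, as required.
\end{proof}

We can now state the result from which all our lower bounds follow. Note that (i) places no restriction on the semigroup of quotients.

\begin{theorem}\label{thm:main}
Let $H$ be a hypergraph satisfying (H1) and (H2).
\begin{enumerate}[(i)]
\item If $S(H)$ is a left I-order in some inverse semigroup, then $H$ has a solution.
\item If $H$ has a tame solution, then $S(H)$ is isomorphic to a straight I-order in an inverse subsemigroup of $B(2^V,I)$, where $2^V$ is the semilattice of subsets of $V$ under intersection.
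\end{enumerate}
\end{theorem}

\begin{roadmap}
For (i), we first determine a small part of an arbitrary semigroup of left I-quotients $Q$ (Lemma~\ref{lem:corner}). We deduce that, for each vertex $v$, at least one of $t_{v,+}$ and $t_{v,-}$ is $\RRR^Q$-related to $x_{v,v}$ (Lemma~\ref{lem:choice}). Choosing one gives a colouring. If an edge with twins $p,q$ received only the colour $c$, then $t_{p,c}t_{q,c}^{-1}$ could not be a left quotient (Lemma~\ref{lem:solution}).

For (ii), we intersect middle coordinates with a tame solution. This gives a new embedding of $S(H)$ (Lemma~\ref{lem:embed}), for which the semigroup of quotients can be written down (Lemmas~\ref{lem:Q} and~\ref{lem:order}).
\end{roadmap}

For the next three lemmas, $Q$ is any semigroup of left I-quotients of $S(H)$. All inverses are taken in $Q$, not in $B(M,I)$. By Lemma~\ref{lem:ideal}(ii), $0$ is a zero of $Q$. Put $e_p=x_{p,p}$ for $p\in P$. These are non-zero idempotents, and $e_pe_q=0$ when $p\neq q$.

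\begin{lemma}\label{lem:corner}
For $p,q\in P$, every non-zero element of $e_pQe_q$ has the form $x_{w,p}^{-1}x_{w,q}$ with $w\leq p,q$.
\end{lemma}

\begin{proof}
Let $z=a^{-1}b$ be such an element, with $a,b\in S(H)$. Then $z=e_pze_q=(ae_p)^{-1}(be_q)$, so $ae_p$ and $be_q$ are non-zero. Thus $a$ has last coordinate $p$ and $b$ has last coordinate $q$. By Definition~\ref{def:SH}, $a=x_{w,p}$ and $b=x_{u,q}$ for some $w\leq p$ and $u\leq q$. Since $0\neq z=a^{-1}e_we_ub$, we have $w=u$.
\end{proof}

For a vertex $v$ put $g_v=x_{o,v}^{-1}x_{o,v}$, so that $g_v\leq e_v$. The only elements of $P$ below $v$ are $o$ and $v$. Hence Lemma~\ref{lem:corner} gives
\begin{equation}\label{eq:vertex}
e_vQe_v\subseteq\{0,g_v,e_v\}.
\end{equation}

\begin{lemma}\label{lem:choice}
For each vertex $v$ we have $g_v\neq e_v$, and there is $c\in C$ with $t_{v,c}t_{v,c}^{-1}=e_v$.
\end{lemma}

\begin{proof}
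Put $s_c=t_{v,c}t'_{v,c}=(v,\{(v,c)\},v')$. Then $s_+\neq s_-$, but
\[
x_{o,v}s_+=(o,\emptyset,v')=x_{o,v}s_-.
\]
Multiplying on the left by $x_{o,v}^{-1}$ gives $g_vs_+=g_vs_-$. So $g_vs_c\neq s_c$ for some $c$. As $e_vs_c=s_c$, it follows that $g_v\neq e_v$. The idempotent $s_cs_c^{-1}$ lies in $e_vQe_v$ and is neither $0$ nor $g_v$, so it equals $e_v$ by \eqref{eq:vertex}. Therefore $e_v=s_cs_c^{-1}\leq t_{v,c}t_{v,c}^{-1}\leq e_v$.
\end{proof}

\begin{lemma}\label{lem:solution}
Let $\chi:V\to C$ satisfy $t_{v,\chi(v)}t_{v,\chi(v)}^{-1}=e_v$ for every $v\in V$. Then $\chi$ is a solution of $H$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ has the constant value $c$ on an edge $A$. Let $p,q$ be the twins with underlying face $A$, and put $z=t_{p,c}t_{q,c}^{-1}\in e_pQe_q$. For each $v\in A$ we have $x_{v,p}t_{p,c}=t_{v,c}=x_{v,q}t_{q,c}$, and so
\begin{equation}\label{eq:z}
x_{v,p}\,z\,x_{v,q}^{-1}=t_{v,c}t_{v,c}^{-1}=e_v.
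\end{equation}
In particular $z\neq0$. By Lemma~\ref{lem:corner}, $z=x_{w,p}^{-1}x_{w,q}$ for some $w\leq p,q$. By Lemma~\ref{lem:poset}(iii) we can choose $v\in A\setminus|w|$.

Put $y=x_{v,p}x_{w,p}^{-1}\in e_vQe_w$. Equation \eqref{eq:z} now reads
\[
e_v=y\,x_{w,q}x_{v,q}^{-1},
\]
so $y\neq0$. The only common lower bound of $v$ and $w$ is $o$, so Lemma~\ref{lem:corner} gives $y=x_{o,v}^{-1}x_{o,w}$. Hence $g_vy=y$, and therefore $g_ve_v=e_v$. Since $g_v\leq e_v$, we obtain $g_v=e_v$, contrary to Lemma~\ref{lem:choice}.
\end{proof}

This proves Theorem~\ref{thm:main}(i). For part (ii), fix a tame solution $\chi$. For $m\in M$ put
\[
m^\chi=\{v\in V:(v,\chi(v))\in m\}.
\]
The map $m\mapsto m^\chi$ preserves intersections. It therefore induces a morphism $\phi:B(M,I)\to B(2^V,I)$, given by $0\phi=0$ and $(i,m,j)\phi=(i,m^\chi,j)$. From now on inverses are taken in $B(2^V,I)$.

\begin{lemma}\label{lem:embed}
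The morphism $\phi$ is injective on $S(H)$.
\end{lemma}

\begin{proof}
Distinct non-zero elements of $S(H)$ with the same outer coordinates have the form $(p,\tau,q')$ and $(p,\rho,q')$, where $\tau$ and $\rho$ are distinct colourings of the same set. At a vertex where they differ, exactly one of them agrees with $\chi$. So $\tau^\chi\neq\rho^\chi$.
\end{proof}

For $p\in P$ define
\[
I_p=\{q,q':q\in P,\ q\geq p\}\cup\{c\in C:\chi(v)=c\text{ for all }v\in|p|\}.
\]
Observe that $w\leq p$ implies $I_p\subseteq I_w$. Put
\[
Q_\chi=\{(i,|p|,j):p\in P,\ i,j\in I_p\}\cup\{0\}.
\]

\begin{lemma}\label{lem:Q}
The set $Q_\chi$ is an inverse subsemigroup of $B(2^V,I)$ containing $S(H)\phi$.
\end{lemma}

\begin{proof}
Closure under inversion is clear. Consider a product
\[
(i,|p|,j)(j,|q|,k)=(i,|p|\cap|q|,k),\quad\text{where } i,j\in I_p\text{ and }j,k\in I_q.
\]
If $p$ and $q$ were twins then, since $\chi$ is non-constant on edges, we would have $I_p=\{p,p'\}$ and $I_q=\{q,q'\}$. These sets are disjoint, whereas $j\in I_p\cap I_q$. So Lemma~\ref{lem:poset}(ii) provides $w\leq p,q$ with $|w|=|p|\cap|q|$. As $i,k\in I_w$, the product lies in $Q_\chi$.

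We now check the elements of $S(H)$. The images $x_{p,q}\phi=(p,|p|,q)$ and $x'_{p,q}\phi=(q',|p|,p')$ lie in $Q_\chi$.

Next, $t_{p,c}\phi=(p,X,c)$ and $t'_{p,c}\phi=(c,X,p')$, where $X$ is the set of vertices in $|p|$ of colour $c$. By tameness $X$ is a face, and it is not an edge because $\chi$ is constant on it. So $X\leq p$ and $p,p',c\in I_X$, and both images lie in $Q_\chi$.

Finally, $(p,\tau,q')\phi=(p,X,q')$, where $X$ is the subset of $|p|\cap|q|$ on which $\tau$ and $\chi$ agree. Each of these colourings differs from a constant at only finitely many vertices of $|p|\cap|q|$. So $X$ is finite or cofinite in $|p|\cap|q|$, and is a face. If $X$ is not an edge, then $X\leq p,q$ and $p,q'\in I_X$. If $X$ is an edge, then $|p|=|q|=X$ and $\tau=\chi|_X$ is not constant. So $p$ and $q$ are not twins, whence $p=q$ and $p,q'\in I_p$. In both cases the image lies in $Q_\chi$.
\end{proof}

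\begin{lemma}\label{lem:order}
The semigroup $S(H)\phi$ is a straight I-order in $Q_\chi$.
\end{lemma}

\begin{proof}
Let $p\in P$ and $i\in I_p$. We claim that $(p,|p|,i)$ and $(i,|p|,p')$ lie in $S(H)\phi$. Put $\tau=\chi|_{|p|}$, which is tame. If $q\geq p$, then $p$ and $q$ are not twins and $|p|\cap|q|=|p|$. So the two elements are the images of
\[
\begin{array}{lll}
x_{p,q}\ \text{ and }\ (q,\tau,p') &\quad& \text{if } i=q\in P,\\
t_{p,c}\ \text{ and }\ t'_{p,c} && \text{if } i=c\in C,\\
(p,\tau,q')\ \text{ and }\ x'_{p,q} && \text{if } i=q'\in P'.
\end{array}
\]
This proves the claim. For $i,j\in I_p$ we now have
\[
(i,|p|,j)=(p,|p|,i)^{-1}(p,|p|,j)=(i,|p|,p')(j,|p|,p')^{-1}.
\]
The elements $(p,|p|,i)$ and $(p,|p|,j)$ are $\RRR$-related in $Q_\chi$, and $(i,|p|,p')$ and $(j,|p|,p')$ are $\LLL$-related. Also $0=0^{-1}0=00^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. To obtain a version for proper inverse semigroups, identify $I$ with a subset of a group $G$. Let $S_G(H)$ be the preimage of $S(H)$ in $B_G(M,I)$.

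\begin{corollary}\label{cor:proper}
If $S_G(H)$ is a left I-order in some inverse semigroup, then $H$ has a solution. If $H$ has a tame solution, then $S_G(H)$ is a straight I-order in a proper inverse semigroup.
\end{corollary}

\begin{proof}
Suppose that $S_G(H)$ is a left I-order in $Q$. By Lemma~\ref{lem:ideal}, the group $Z=\{0\}\times G$ is an ideal of $Q$, and $S_G(H)/Z\cong S(H)$ is a left I-order in $Q/Z$. Now apply Theorem~\ref{thm:main}(i).

Given a tame solution $\chi$, consider the morphism $(x,g)\mapsto(x\phi,g)$ from $B_G(M,I)$ to $B_G(2^V,I)$. It maps $S_G(H)$ isomorphically onto the preimage of $S(H)\phi$. By Lemma~\ref{lem:ideal}(i) and its dual, this is a straight I-order in the preimage of $Q_\chi$. The latter is proper, being an inverse subsemigroup of $B_G(2^V,I)$.
\end{proof}

\section{The Ore problem for varieties and for proper inverse semigroups}\label{sec:ore}

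In the first two subsections, $\KK$ is either a variety containing a non-Clifford semigroup or the class of all proper inverse semigroups. We let $\mathcal{C}$ be the class of left I-orders, the class of straight left I-orders, or the class of straight I-orders in members of $\KK$.

If $\KK$ is a variety, put $S_H=S(H)$. In this case $\KK$ contains every inverse subsemigroup of every $B(Y,I)$, by Lemma~\ref{lem:brandt}. If $\KK$ is the class of proper inverse semigroups, put $S_H=S_G(H)$, where $G$ is cyclic of order $|I|$ if $I$ is finite, and $G=\ZZ$ if $I$ is countably infinite. Theorem~\ref{thm:main} and Corollary~\ref{cor:proper} then give, for countable $H$,
\begin{equation}\label{eq:sandwich}
H\text{ has a tame solution}\ \Longrightarrow\ S_H\in\mathcal{C}\ \Longrightarrow\ H\text{ has a solution}.
\end{equation}

\subsection{Finite semigroups}

\begin{theorem}\label{thm:np}
Membership of finite semigroups in $\mathcal{C}$ is NP-hard. It is NP-complete if $\KK$ is a finitely based variety or the class of proper inverse semigroups.
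\end{theorem}

\begin{proof}
It is NP-complete to decide whether a finite hypergraph with all edges of size three has a solution \cite{lovasz}. We may assume that there is at least one edge and that no vertex is isolated, so that (H1) and (H2) hold. Every colouring is tame, so by \eqref{eq:sandwich} the hypergraph $H$ has a solution if and only if $S_H\in\mathcal{C}$.

If $H$ has $n$ edges, then $|P|\leq8n+1$ and $|I|=2|P|+2$. At most eight elements of $S(H)$ have any given outer coordinates. Hence $|S_H|=O(n^2)$, and the table of $S_H$ can be computed in polynomial time. This proves hardness.

A semigroup of left I-quotients of $S$ has at most $|S|^2$ elements. We may therefore guess its table and the embedding of $S$. The conditions for an order, for straightness and for properness, and any fixed finite set of identities, can all be checked in polynomial time.
\end{proof}

\subsection{Countable semigroups}

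We write $\NN^{<\NN}$ for the set of finite sequences of natural numbers and $\lambda$ for the empty sequence. A \emph{tree} is a non-empty subset of $\NN^{<\NN}$ closed under initial segments. The trees having an infinite branch form a complete analytic set \cite[Theorem 27.1]{kechris}.

For a tree $T$, let $H_T$ have vertices $\alpha$, $\beta$, and $u_s,w_s$ for $s\in\NN^{<\NN}$. Its edges are
\begin{align*}
&\{\alpha,\beta\}\ \text{ and }\ \{\alpha,u_\lambda\};\\
&\{\beta,u_s\} &&\text{for } s\notin T;\\
&\{u_s,w_s\}\ \text{ and }\ A_s=\{\alpha,w_s\}\cup\{u_{sn}:n\in\NN\} &&\text{for } s\in\NN^{<\NN}.
\end{align*}
Condition (H1) is clear. Distinct edges share at most one vertex, so (H2) holds.

\begin{lemma}\label{lem:tree}
If $H_T$ has a solution, then $T$ has an infinite branch, which can be computed from the solution. If $T$ has an infinite branch, then $H_T$ has a tame solution.
\end{lemma}

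\begin{proof}
Given a solution $\chi$, call $s$ \emph{marked} if $\chi(u_s)\neq\chi(\alpha)$. The two-element edges show that $\lambda$ is marked, that every marked sequence lies in $T$, and that $\chi(w_s)=\chi(\alpha)$ whenever $s$ is marked. As $\chi$ is non-constant on $A_s$, every marked $s$ has a marked extension $sn$. Repeatedly taking the least such $n$ gives a branch.

Conversely, fix a branch. Give the colour $+$ to $\beta$, to $u_s$ for $s$ on the branch, and to $w_s$ for $s$ off the branch. Give every other vertex the colour $-$. Then each edge has exactly one vertex of colour $+$.
\end{proof}

\begin{theorem}\label{thm:analytic}
The countably infinite members of $\mathcal{C}$ form a complete analytic set.
\end{theorem}

\begin{proof}
A semigroup of left I-quotients of a countably infinite semigroup is countably infinite. So $S\in\mathcal{C}$ if and only if there exist an inverse semigroup on $\NN$ and an embedding of $S$ into it satisfying countably many Borel conditions. The set in question is therefore analytic.

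By Lemma~\ref{lem:tree} and \eqref{eq:sandwich}, $S_{H_T}\in\mathcal{C}$ if and only if $T$ has an infinite branch. It remains to see that the table of $S_{H_T}$ can be made to depend continuously on $T$. A face of $H_T$ is specified by a finite set, or by some $s$ and a finite set to be removed from $A_s$. A tame colouring of a face is specified by a colour and a finite set of exceptions. Thus the elements of $I$ and of $S(H_T)$ have finite descriptions. Using finitely many queries to $T$, one can decide whether a description is valid, decide whether two descriptions give the same element, and compute products. Enumerating the elements without repetition gives a table on $\NN$ that is uniformly computable from $T$, and hence continuous in $T$. In the proper case, use the enumeration of $I$ to identify it with $\NN\subseteq\ZZ$, and argue in the same way.
\end{proof}

Theorems~\ref{thm:straight}, \ref{thm:np} and~\ref{thm:analytic} together prove Theorem~\ref{thm:variety}(ii) and Theorem~\ref{thm:proper}(iii). A complete analytic set is not coanalytic, whereas the following descriptions all define coanalytic sets of countable structures \cite[Section 16.C]{kechris}.

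\begin{corollary}
The class $\mathcal{C}$ is not defined by a set of first-order sentences, by a sentence of $L_{\omega_1\omega}$, or by a universal second-order sentence in the language of semigroups.
\end{corollary}

Even when quotients are known to exist, it may be impossible to construct them.

\begin{corollary}\label{cor:hyp}
There is a computable semigroup $S$ that is a straight I-order, but has no hyperarithmetical embedding as a left I-order in a hyperarithmetical inverse semigroup.
\end{corollary}

\begin{proof}
By a theorem of Kleene, some computable tree $T$ has an infinite branch but no hyperarithmetical one (see \cite[Chapter 16]{rogers}). Take $S=S(H_T)$. From the table of a semigroup of left I-quotients and the embedding of $S$, we can compute inverses by searching, and hence a colouring as in Lemma~\ref{lem:solution}. By Lemma~\ref{lem:tree} we can then compute a branch of $T$.
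\end{proof}

\subsection{Clifford varieties}

It remains to prove Theorem~\ref{thm:variety}(i). Recall that $a\,\LLL^*\,b$ in $S$ if, for all $x,y\in S^1$, we have $ax=ay$ exactly when $bx=by$. This relation is a right congruence, and its dual $\RRR^*$ is a left congruence.

We use the following result of Gould \cite[Theorem 3.1]{gould86}. If $S$ is a semilattice of right reversible cancellative semigroups, then $S$ is a left order, and so a left I-order, in a Clifford semigroup whose maximal subgroups are the groups of left quotients of these components. To make this into a first-order criterion, we show that the decomposition can be chosen canonically, in the spirit of Burmistrovich's decomposition of separative semigroups \cite{burm}.

\begin{proposition}\label{prop:clifford}
Let $\VV$ be a variety of Clifford semigroups. Then $S\in\OOO(\VV)$ if and only if the following conditions hold.
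\begin{itemize}
\item[(C1)] $\LLL^*=\RRR^*$ and $S/\LLL^*$ is a semilattice, which is trivial if $\VV$ consists of groups.
\item[(C2)] Every $\LLL^*$-class is cancellative and right reversible.
\item[(C3)] The group of left quotients of every $\LLL^*$-class lies in $\VV$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be a left I-order in $Q\in\VV$, and write $a^0=aa^{-1}$. Since idempotents are central, for $a\in S$ and $x,y\in S^1$ we have
\[
ax=ay\iff a^0x=a^0y\iff xa=ya.
\]
So $\LLL^*=\RRR^*$ is a congruence containing the kernel of the morphism $a\mapsto a^0$. This gives (C1).

Let $T$ be an $\LLL^*$-class, and let $Q_T$ be the union of the groups $H_{a^0}$ for $a\in T$. Then $Q_T$ is an inverse subsemigroup of $Q$ and $S\cap Q_T=T$. By Theorem~\ref{thm:straight}, each $q\in Q_T$ equals $a^{-1}b$ for some $a,b\in S\cap H_q\subseteq T$.

Suppose that $x,y\in T$ are $\sigma$-related in $Q_T$. Then $ax=ay$ for some $a\in T$. As $a\,\LLL^*\,x\,\LLL^*\,y$, we obtain $x^2=xy$ and $yx=y^2$. Hence $x=x^0y\leq y$ and $y=y^0x\leq x$, so that $x=y$. Thus $T$ embeds in the group $Q_T/\sigma\in\VV$, which is a group of left quotients of $T$. This gives (C3), and (C2) follows from the theorem of Ore and Dubreil.

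Conversely, assume (C1)--(C3). By Gould's theorem, $S$ is a left I-order in a Clifford semigroup $Q$ whose maximal subgroups lie in $\VV$. If $\VV$ consists of groups, then $Q$ is a group and we are done. Otherwise $\VV$ contains the semilattice $\{0,1\}$. For each group $G\in\VV$ it then contains the group with zero $G^0$, which is a quotient of $G\times\{0,1\}$. Since $Q$ embeds in the product of its maximal subgroups with zeros adjoined, $Q\in\VV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}(i)]
Straightness was proved in Theorem~\ref{thm:straight}. Conditions (C1) and (C2) are first-order. For (C3), represent the element $a^{-1}b$ of the group of left quotients of a class $T$ by the pair $(a,b)\in T\times T$. Two pairs $(a,b)$ and $(c,d)$ represent the same element if and only if $ua=vc$ and $ub=vd$ for some $u,v\in T$. The inverse of $(a,b)$ is $(b,a)$. The product of $(a,b)$ and $(c,d)$ is $(ua,vd)$, for any $u,v\in T$ with $ub=vc$. So each identity of $\VV$ translates into a first-order sentence about $S$.

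Finally, let $S$ be a finite left I-order in $Q\in\VV$. By straightness, each maximal subgroup $H_e$ is a group of left quotients of $S\cap H_e$. A finite subsemigroup of a group is a subgroup, so $S\cap H_e=H_e$ and $S=Q$. Conversely, every inverse semigroup is a left I-order in itself.
\end{proof}

\section*{Open Questions}

Theorem~\ref{thm:straight} holds for all quasivarieties of inverse semigroups, whereas our lower bounds are proved for varieties and for the class of proper inverse semigroups. Is the Ore problem complete analytic for every quasivariety with a non-Clifford member? Also, the infinite semigroups used above are not finitely generated. Is there an intrinsic description of the finitely generated left I-orders?

\end{document}
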